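\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\title{Entropic solutions as minimizers of the entropy production for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract :} {\it A weak solution of a conservation law may create physical entropy at some points and destroy it at others. Blaser and Rivi\`ere asked whether the total production, counted in absolute value, has a minimizer among the solutions with a given initial datum. We prove that for every convex flux in $1+1$ dimensions the entropy solution is the unique minimizer, on any fixed time interval and for any strictly convex entropy. In arbitrary space dimension this principle holds if and only if the flux is, up to an affine term, a convex function times a fixed vector.}

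\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{scl}
\left.
\begin{array}{rclcl}
\partial_t u+\dv_x f(u)&=&0&\mbox{in}&S_T:=\R^d\times(0,T)\,,\\
u(x,0)&=&u_0(x)\,,
\end{array}
\right\}
\end{equation}
where $f:\R\to\R^d$ is locally Lipschitz, $u_0\in L^\infty(\R^d)$ and $0<T<\infty$. A \emph{weak solution} is a bounded function which satisfies (\ref{scl}) against all test functions in $C_c^\infty(\R^d\times[0,T))$. In general there are many. For a convex function $\eta$ on $\R$, with entropy flux $\xi=\int\eta'f'$, and for $a\in\R$, we introduce the following distributions in $S_T$:
\[
\mu_\eta[u]=-\partial_t\eta(u)-\dv_x\xi(u)\,,\qquad m_a[u]=\partial_t(u\wedge a)+\dv_x f(u\wedge a)\,.
\]
Here $u\wedge a=\min\{u,a\}$. For a weak solution, $m_a$ is the distribution $\mu_\eta$ associated with $\eta(u)=(u-a)^+$, and
\begin{equation}\label{superposition}
\mu_\eta[u]=\int_\R m_a[u]\,\eta''(da)\,.
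\end{equation}
By Kruzhkov's theorem \cite{Kr}, which extends the work of Oleinik \cite{Ol} on convex fluxes, exactly one weak solution $v\in C([0,T];L^1_{loc})$ satisfies $m_a[v]\ge0$ for all $a$. It is called the \emph{entropy solution}.

For a distribution $\mu$ and an open set $\Omega\subset S_T$ we put
\[
\mu^\pm(\Omega)=\sup\left\{\pm\langle\mu,\varphi\rangle:\ \varphi\in C_c^\infty(\Omega),\ 0\le\varphi\le1\right\}\in[0,\infty]
\]
and $|\mu|(\Omega)=\mu^+(\Omega)+\mu^-(\Omega)$. For a Radon measure these are the usual variations. The \emph{entropy production} of $u$ in $\Omega$ is
\[
EP_\eta(u,\Omega)=\int_\R|m_a[u]|(\Omega)\,\eta''(da)\,,
\]
and we write $EP$ when $\eta(u)=u^2/2$. By (\ref{superposition}),
\begin{equation}\label{two}
|\mu_\eta[u]|(\Omega)\le EP_\eta(u,\Omega)\,,\quad\mbox{with equality for }u=v\,.
\end{equation}

Blaser and Rivi\`ere asked whether $EP$ has a minimizer among the weak solutions of (\ref{scl}), and what can be said about it. They obtained a partial answer.
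\begin{theorem1}\cite{BR}
Let $d=1$, let $f\in C^2(\R)$ satisfy $f''\ge c>0$, and let $u_0$ have compact support. Let $u$ be a weak solution for which $m_a[u]$ defines a Radon measure in $(x,t,a)$. Assume that
\begin{equation}\label{alltimes}
EP(u,S_{\bar t})\le EP(\tilde u,S_{\bar t})\quad\mbox{for all }\bar t\in(0,T)
\end{equation}
and all such weak solutions $\tilde u$. Then $u$ is the entropy solution.
\end{theorem1}
This statement is conditional: it does not say that the entropy solution, or any other solution, satisfies (\ref{alltimes}). It also says nothing about minimizers for one fixed final time.

Our first theorem answers the question completely. It requires neither smoothness nor strict convexity of the flux, it allows all bounded data, and it holds for each entropy separately. It is also local, in the following sense.
\begin{definition}\label{past}
Let $d=1$, let $M>0$ satisfy $|u_0|\le M$, and let $L$ be a Lipschitz constant of $f$ on $[-M,M]$. An open set $\Omega\subset S_T$ is a \emph{past set} if
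\[
(y,s)\in\Omega\,,\quad 0<t\le s\,,\quad|x-y|\le L(s-t)\quad\Longrightarrow\quad(x,t)\in\Omega\,.
\]
\end{definition}
The strip $S_T$ is a past set, and so are the trapezoids $S_T\cap\{|x|+Lt<R\}$. The speed $L$ does not depend on the size of the competing solutions.

\begin{theorem}\label{main}
Let $d=1$, let $f$ and $\eta$ be convex functions on $\R$, and let $u_0\in L^\infty(\R)$. Let $v$ be the entropy solution and $u$ an arbitrary weak solution of (\ref{scl}).
\begin{itemize}
\item[(a)] For every past set $\Omega$,
\begin{equation}\label{mainineq}
\mu_\eta[v](\Omega)\le\mu_\eta[u]^+(\Omega)\,.
\end{equation}
In particular
\begin{equation}\label{gap}
EP_\eta(v,\Omega)+\mu_\eta[u]^-(\Omega)\le|\mu_\eta[u]|(\Omega)\le EP_\eta(u,\Omega)\,.
\end{equation}
\item[(b)] Assume that $\eta$ is strictly convex or, more generally, that
\begin{equation}\label{affine}
f\mbox{ is affine on every interval on which $\eta$ is affine.}
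\end{equation}
If $|\mu_\eta[u]|(\Omega)\le\mu_\eta[v](\Omega)<\infty$ for $\Omega=S_T$, or for each member of a family of past sets covering $S_T$, then $u=v$.
\end{itemize}
\end{theorem}
The number $\mu_\eta[v](\Omega)$ is finite if $\Omega$ is bounded or if $u_0$ has compact support. Thus, for compactly supported data and each fixed $T$, the entropy solution is the unique minimizer of $EP(\cdot,S_T)$. This contains the theorem of \cite{BR}. Concave fluxes are covered by the reflection $x\mapsto-x$.

\begin{remark}\label{sharp}
Let $f=\eta=u^2/2$, $u_0=\1_{(0,1)}$ and $T\le2$. The non-entropic solution $u=u_0(x-t/2)$ gives equality in (\ref{mainineq}) and (\ref{gap}) for $\Omega=S_T$, so the coefficient of $\mu_\eta[u]^-$ in (\ref{gap}) is optimal. Its signed production $\mu_\eta[u](S_T)$ is zero, so the positive part in (\ref{mainineq}) is needed.

Condition (\ref{affine}) is optimal as well. If $\eta$ is affine on $[\alpha,\beta]$ and $f$ is not, translating $\alpha+(\beta-\alpha)\1_{(0,1)}$ at the Rankine--Hugoniot speed gives a non-entropic solution with $EP_\eta=0$.
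\end{remark}

Since Kruzhkov's theory covers all fluxes and all dimensions, one would like the minimum principle to hold in the same generality. It does not, and we can determine its exact range.

\begin{theorem}\label{classification}
Let $d\ge1$, let $f:\R\to\R^d$ be locally Lipschitz, let $\eta\in C^1(\R)$ be strictly convex, and let $T>0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every compactly supported $u_0\in L^\infty(\R^d)$, the entropy solution minimizes $EP_\eta(\cdot,S_T)$ among the weak solutions of (\ref{scl}).
\item[(ii)] For every such $u_0$, it is the unique minimizer.
\item[(iii)] $f(a)=\phi(a)e+ab+b_0$ for a convex function $\phi:\R\to\R$ and vectors $e,b,b_0\in\R^d$.
\end{itemize}
The same is true with $|\mu_\eta[\cdot]|(S_T)$ in place of $EP_\eta(\cdot,S_T)$.
\end{theorem}
For $d=1$, condition (iii) says that $f$ is convex or concave. One might still hope that the conditional theorem of \cite{BR} survives for general fluxes. This is false too.

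\begin{theorem}\label{example}
Let $d=1$ and $f(u)=(u^2-1)(u^2-4)$. There exist $T>0$, a compactly supported $u_0\in L^\infty(\R)$ and a non-entropic weak solution $u$ of (\ref{scl}) which satisfies (\ref{alltimes}) for every weak solution $\tilde u$.
\end{theorem}
We do not classify the non-convex fluxes for which such an example exists.

\vspace{0.5cm}

An earlier optimality principle is the entropy rate criterion of Dafermos \cite{Da73}, \cite{Da}, which selects the entropy solution among the wave fans solving a scalar Riemann problem. Tadmor \cite{Tad} has recently related it to a variational formulation of conservation laws. That criterion maximizes the signed rate of production, whereas Theorem \ref{main} concerns the variation accumulated over a finite time. The proof in \cite{BR} is a blow-up argument which builds on the work of Ambrosio, Lecumberry and Rivi\`ere on micromagnetics \cite{ALR}. It modifies the solution just before a time $\bar t$, and for this reason it needs minimality at all times.

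A second group of results concerns solutions which satisfy one entropy inequality. The following theorem was proved by Panov \cite{Pa94} for uniformly convex $f$ and $\eta$. Other proofs are due to De Lellis, Otto and Westdickenberg \cite{DOW} and to Krupa and Vasseur \cite{KV}, and the general case is due to Cao and Chen.
\begin{theorem1}\cite{CC}
Let $d=1$, let $f$ be convex and let $\eta$ be strictly convex. A weak solution with $\mu_\eta[u]\ge0$ is the entropy solution.
\end{theorem1}
This identifies the zeros of $\mu_\eta[u]^-$, which is the cost functional of the Jensen--Varadhan theory of large deviations (see \cite{BBMN}). It does not exclude that a small negative part buys a large reduction of the positive part. Inequality (\ref{mainineq}) excludes this, and to our knowledge it is new already for Burgers' equation. For non-convex fluxes such a trade is possible, which is how we prove Theorem \ref{classification}.

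Our proof of (\ref{mainineq}) combines two known tools. One is the sign of Tartar's bilinear form \cite{Ta}, which is also central in \cite{DOW} and \cite{CC}. The other is the solution obtained by solving the equation backward from the final state of the entropy solution. Backward solutions were studied for Hamilton--Jacobi equations in \cite{BCJS}. For Burgers' equation they appear in Brenier's dual formulation \cite{Br}, and Das and Tsai \cite{DT} use them to minimize a large deviation cost with prescribed final state. We cut off the entropy balance of $u$ along the set where its potential crosses the potential of the backward solution. The error made in cutting is Tartar's form, and it has the favourable sign.

\vspace{0.5cm}

Section \ref{preliminary} collects classical facts and constructs the backward solution. We prove part (a) of Theorem \ref{main} in Section \ref{comparison} and part (b) in Section \ref{entropic}. Theorems \ref{classification} and \ref{example} are proved in Sections \ref{necessity} and \ref{nonentropic}.

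\section{Proofs of the theorems}
\subsection{Preliminary results}\label{preliminary}
The distributions $\mu_\eta[u]$ are divergences of bounded vector fields. We may therefore use compactly supported Lipschitz test functions, also in the definition of $\mu^\pm$. We rely on the following known results.

\medskip

\noindent\textbf{Entropy solutions} (\cite{Kr}, \cite{Da}, \cite{HR}). The entropy solution exists for all times and belongs to $C([0,\infty);L^1_{loc})$. It takes its values in any compact interval which contains the values of $u_0$. If $L$ is a Lipschitz constant of $f$ on such an interval, two entropy solutions with values in it, whose data agree for $|x-x_0|<r$, agree for $|x-x_0|<r-Lt$.

Let $d=1$ and $\alpha<\beta$. Denote by $\breve f$ the convex envelope and by $\ell$ the chord of $f$ on $[\alpha,\beta]$. The entropy solution $v$ of the Riemann problem with left state $\alpha$ and right state $\beta$ is given by $\{v(\cdot,t)>a\}=(t\breve f'(a),\infty)$ for a.e. $a\in(\alpha,\beta)$. The single jump $u$ with speed $\ell'$ is a weak solution with the same datum. Integrating the definition of $m_a$ we find, for $a\in[\alpha,\beta]$,
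\begin{equation}\label{riemann}
m_a[v](S_T)=T\big(f(a)-\breve f(a)\big)\,,\qquad|m_a[u]|(S_T)=T\,|f(a)-\ell(a)|\,.
\end{equation}

\medskip

\noindent\textbf{Initial traces} (Panov \cite{Pa05}). If $u$ is a weak solution and $|m_a[u]|(S_T)<\infty$ for a dense set of $a\in\R$, then $u(\cdot,t)$ has an essential limit in $L^1_{loc}$ as $t\to0$. By the weak formulation this limit is $u_0$. We need this result only for Theorem \ref{example}.

\medskip

\noindent\textbf{Potentials.} Let $d=1$. Every weak solution $u$ has a Lipschitz \emph{potential} $g$ on $\R\times[0,T]$, defined by
\[
\partial_xg=u\,,\qquad\partial_tg=-f(u)\,,\qquad g(x,0)=g_0(x):=\int_0^xu_0\,.
\]
The potential $G$ of the entropy solution is the unique Lipschitz viscosity solution of $\partial_tG+f(\partial_xG)=0$ with datum $g_0$ (see \cite{CL}, \cite{Is} and Section 2 of \cite{CC}).

\medskip

From here to the end of Section \ref{entropic} we assume that $d=1$ and that $f$ and $\eta$ are convex, and we take $M$ and $L$ from Definition \ref{past}. Let $\bar f\le f$ be the convex function which equals $f$ on $[-M,M]$ and is continued affinely with the slopes $f'(-M+)$ and $f'(M-)$. Its Legendre transform $\Lambda$ is continuous on the interval $I\subset[-L,L]$ between these slopes, and infinite elsewhere. Since $v$ is also the entropy solution for the flux $\bar f$, the Hopf--Lax formula \cite{BE} gives
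\begin{equation}\label{hopflax}
G(x,t)=\min_{q\in I}\{g_0(x-qt)+t\Lambda(q)\}\,.
\end{equation}
The potential of any weak solution satisfies $\partial_tg+q\partial_xg\le qu-\bar f(u)\le\Lambda(q)$ almost everywhere. Hence
\begin{equation}\label{sub}
g(x+qh,t+h)\le g(x,t)+h\Lambda(q)\quad\mbox{for }q\in I,\ 0\le t\le t+h\le T\,,
\end{equation}
and in particular
\begin{equation}\label{below}
g\le G\,.
\end{equation}

The first lemma is Tartar's inequality, written in terms of potentials.
\begin{lemma}\label{tartar}
Let $u$ and $w$ be weak solutions, with possibly different data, and let $g$ and $\psi$ be their potentials, up to constants. Then almost everywhere
\[
\big(\eta(u)-\eta(w)\big)\,\partial_t(g-\psi)+\big(\xi(u)-\xi(w)\big)\,\partial_x(g-\psi)=B(u,w)\ge0\,,
\]
where $B(p,r)=(p-r)(\xi(p)-\xi(r))-(f(p)-f(r))(\eta(p)-\eta(r))$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{tartar}}]
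The identity follows from the definition of the potentials. Since $f'$ and $\eta'$ are nondecreasing,
\[
B(p,r)=\frac12\int_r^p\!\int_r^p\big(f'(a)-f'(b)\big)\big(\eta'(a)-\eta'(b)\big)\,da\,db\ge0\,.\qedhere
\]
\end{proof}

Now fix $s\in(0,T)$ and let $\hat v$ be the entropy solution with datum $v(-x,s)$. The \emph{backward solution} is
\[
w_s(x,t)=\hat v(-x,s-t)\,,\qquad0\le t\le s\,.
\]
It solves the conservation law, belongs to $C([0,s];L^1_{loc})$ and satisfies
\begin{equation}\label{anti}
w_s(\cdot,s)=v(\cdot,s)\,,\qquad\mu_\eta[w_s]\le0\quad\mbox{in }S_s\,.
\end{equation}
Let $\psi_s$ be its potential, normalized by $\psi_s(\cdot,s)=G(\cdot,s)$. Formula (\ref{hopflax}) for $\hat v$ reads
\begin{equation}\label{backward}
\psi_s(x,t)=\max_{q\in I}\{G(x+q(s-t),s)-(s-t)\Lambda(q)\}\,.
\end{equation}
The set
\[
U_s=\{(x,t)\in\R\times[0,s):\ \psi_s(x,t)<G(x,t)\}
\]
is relatively open in $\R\times[0,\infty)$, and so are its connected components.

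\begin{lemma}\label{geometry}
We have $\psi_s\le G$, and $U_s\subset U_{s'}$ for $s<s'<T$. The connected component of $U_s$ containing a point $(x_0,t_0)$ lies in the set
\begin{equation}\label{trapezoid}
\{(x,t):\ 0\le t<s\,,\ |x-x_0|\le(L+1)(s-t_0)+L(s-t)\}\,.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{geometry}}]
By (\ref{sub}) applied to $G$, the expression in braces in (\ref{backward}) is a nonincreasing function of $s\ge t$, and it equals $G(x,t)$ for $s=t$. Thus $\psi_{s'}\le\psi_s\le G$, which gives the first two claims.

Given $y\in\R$, let $q$ be a minimizer in (\ref{hopflax}) for $G(y,s)$. On the segment $x=y-q(s-t)$, $0\le t\le s$, we have
\[
G(x,t)\le g_0(y-qs)+t\Lambda(q)=G(y,s)-(s-t)\Lambda(q)\le\psi_s(x,t)\,.
\]
So this segment does not meet $U_s$. Take $y=x_0\pm(L+1)(s-t_0)$. Since $|q|\le L$, the two segments pass on opposite sides of $x_0$ at time $t_0$. The component of $(x_0,t_0)$ lies between them, and hence in (\ref{trapezoid}).
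\end{proof}

\subsection{Comparison with the backward solution}\label{comparison}
Inequality (\ref{mainineq}) will follow from its version on a single component of $U_s$. For a set $V$ we write $V^\circ=V\cap\{t>0\}$.
\begin{lemma}\label{key}
For every $s\in(0,T)$ we have $\mu_\eta[v](S_s\setminus U_s)=0$. If $V$ is a connected component of $U_s$ and $u$ is a weak solution of (\ref{scl}), then
\[
\mu_\eta[v](V^\circ)\le\mu_\eta[u]^+(V^\circ)\,.
\]
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
We write $w=w_s$, $\psi=\psi_s$ and
\[
D(x)=\eta(u_0(x))-\eta(w(x,0))\,,\qquad V_0=\{x:\ (x,0)\in V\}\,.
\]
By (\ref{anti}), $\sigma=\mu_\eta[v]-\mu_\eta[w]$ is the sum of two nonnegative measures on $S_s$. The functions $v$ and $w$ are continuous in time with values in $L^1_{loc}$, and they agree at $t=s$. Therefore every nonnegative Lipschitz function $\varphi$ with compact support in $\R\times[0,s]$ satisfies
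\begin{equation}\label{balance}
\begin{split}
\int_{S_s}\varphi\,d\sigma={}&\int_{S_s}\big(\eta(v)-\eta(w)\big)\partial_t\varphi+\big(\xi(v)-\xi(w)\big)\partial_x\varphi\,dx\,dt\\
&+\int_\R D(x)\varphi(x,0)\,dx\,.
\end{split}
\end{equation}
In particular $\mu_\eta[v]$ and $\mu_\eta[w]$ are finite on bounded sets.

Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. The functions $\theta_k(r)=\theta(kr)$ increase to $\1_{(0,\infty)}$. We claim that
\begin{equation}\label{claim1}
\sigma(S_s\setminus U_s)=0\qquad\mbox{and}\qquad\sigma(V^\circ)=\int_{V_0}D\,dx\,.
\end{equation}

\noindent\textbf{Proof of (\ref{claim1}).} Let $0\le\chi\in C_c^\infty(\R)$ and put $e_k=1-\theta_k(G-\psi)$. We insert $\varphi=\chi(x)e_k$ in (\ref{balance}) and use Lemma \ref{tartar}:
\begin{multline*}
\int_{S_s}\chi e_k\,d\sigma+\int_{S_s}\chi\,\theta_k'(G-\psi)B(v,w)\,dx\,dt\\
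=\int_{S_s}\chi'e_k\big(\xi(v)-\xi(w)\big)\,dx\,dt+\int_\R\chi\,e_k(x,0)D\,dx\,.
\end{multline*}
The functions $e_k$ decrease to the characteristic function of $\{G=\psi\}$. The derivatives of two Lipschitz functions agree almost everywhere on the set where the functions agree. Hence $v=w$ a.e. on $\{G=\psi\}$, and $D=0$ a.e. on $\{g_0=\psi(\cdot,0)\}$. So the right-hand side tends to zero. Both terms on the left are nonnegative, and therefore each tends to zero. As $\chi$ is arbitrary, the first term gives $\sigma(S_s\setminus U_s)=0$. Since $V$ is bounded, the second gives
\begin{equation}\label{nokink}
\lim_{k\to\infty}\int_V\theta_k'(G-\psi)B(v,w)\,dx\,dt=0\,.
\end{equation}
The component $V$ is bounded, and it is both open and closed in $U_s$. Hence
\[
K_k=V\cap\{G-\psi\ge1/k\}
\]
is compact, and $\varphi=\1_V\,\theta_k(G-\psi)$ is a Lipschitz function supported in $K_k$. For this choice (\ref{balance}) becomes
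\[
\int_{V^\circ}\theta_k(G-\psi)\,d\sigma=\int_V\theta_k'(G-\psi)B(v,w)\,dx\,dt+\int_{V_0}\theta_k\big(g_0-\psi(\cdot,0)\big)D\,dx\,.
\]
Letting $k\to\infty$ and using (\ref{nokink}), we obtain (\ref{claim1}).

\medskip

Now let $g$ be the potential of $u$, and set
\[
\varphi_k=\1_V\,\theta_k(g-\psi)\,.
\]
By (\ref{below}) this function is also supported in $K_k$, and so it is Lipschitz. Let $\rho_\varepsilon(t)$ equal $0$ for $t\le\varepsilon$, equal $1$ for $t\ge2\varepsilon$, and be affine in between. Then $\rho_\varepsilon\varphi_k$ takes values in $[0,1]$ and has compact support in $V^\circ$. By Lemma \ref{tartar},
\begin{align*}
\langle\mu_\eta[u],\rho_\varepsilon\varphi_k\rangle={}&\int\rho_\varepsilon\varphi_k\,d\mu_\eta[w]+\int_V\rho_\varepsilon\,\theta_k'(g-\psi)B(u,w)\,dx\,dt\\
&+\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\!\!\int_\R\varphi_k\big(\eta(u)-\eta(w)\big)\,dx\,dt\,.
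\end{align*}
The first term on the right is at least $\mu_\eta[w](V^\circ)$, because $\mu_\eta[w]\le0$. The second is nonnegative. In the third we use $\eta(u)\ge\eta(u_0)+\eta'(u_0)(u-u_0)$, where $\eta'$ is the right derivative. As $t\to0$, we have $\partial_xg(\cdot,t)\to u_0$ weakly-$*$ in $L^\infty$, $w(\cdot,t)\to w(\cdot,0)$ in $L^1_{loc}$, and $\varphi_k(\cdot,t)\to\varphi_k(\cdot,0)$ uniformly. Letting $\varepsilon\to0$ we therefore get
\[
\mu_\eta[u]^+(V^\circ)\ge\mu_\eta[w](V^\circ)+\int_{V_0}\theta_k\big(g_0-\psi(\cdot,0)\big)D\,dx\,.
\]
On $V_0$ we have $g_0>\psi(\cdot,0)$. We let $k\to\infty$ and conclude from (\ref{claim1}) that
\[
\mu_\eta[u]^+(V^\circ)\ge\mu_\eta[w](V^\circ)+\sigma(V^\circ)=\mu_\eta[v](V^\circ)\,.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (a)}]
Let $\mathcal V$ be the countable family of those components $V$ of the sets $U_s$, $s\in\mathbb Q\cap(0,T)$, for which $V^\circ\subset\Omega$.

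By Lemma \ref{key}, $\mu_\eta[v]$-almost every $(x_0,t_0)\in\Omega$ belongs to $U_s$ for all rational $s\in(t_0,T)$. If $s$ is close to $t_0$, the segment $\{|y-x_0|\le(L+1)(s-t_0)\}\times\{s\}$ lies in the open set $\Omega$. Since $\Omega$ is a past set, it then contains all points of (\ref{trapezoid}) with $t>0$. By Lemma \ref{geometry} the component of $(x_0,t_0)$ in $U_s$ belongs to $\mathcal V$. Thus $\mathcal V$ covers $\mu_\eta[v]$-almost all of $\Omega$.

The sets $U_s$ increase with $s$, so any two members of $\mathcal V$ are nested or disjoint. The union of a finite subfamily is therefore the union of pairwise disjoint members $V_1,\dots,V_n$. Test functions with disjoint supports can be added, and so Lemma \ref{key} gives
\[
\mu_\eta[v]\Big(\bigcup_iV_i^\circ\Big)\le\sum_i\mu_\eta[u]^+(V_i^\circ)\le\mu_\eta[u]^+(\Omega)\,.
\]
Exhausting $\mathcal V$ by finite subfamilies yields (\ref{mainineq}). Together with (\ref{two}) this implies (\ref{gap}).
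\end{proof}

\subsection{Proving that a minimizer is entropic}\label{entropic}
The equality case rests on the next lemma. For strictly convex $\eta$ it is the theorem of \cite{Pa94}, \cite{DOW} and \cite{CC} quoted in the introduction. We include a short proof under the weaker condition (\ref{affine}). As in \cite{DOW} and \cite{CC}, we show that the potential is a viscosity solution.
\begin{lemma}\label{single}
Assume (\ref{affine}). If a weak solution $u$ of (\ref{scl}) satisfies $\mu_\eta[u]\ge0$ in $S_T$, then $u=v$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{single}}]
Let $g$ be the potential of $u$. Fix $p\in\R$ and put $z=g-px+f(p)t$. Let $K$ be a Lipschitz constant of $f$ on an open interval containing $p$ and the values of $u$. We claim that for $0<h<t_0<T$ and $x_0\in\R$
\begin{equation}\label{cone}
z(x_0,t_0)\ge c:=\min_{|x-x_0|\le(K+1)h}z(x,t_0-h)\,.
\end{equation}

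\noindent\textbf{Proof of (\ref{cone}).} Subtracting an affine function from $\eta$ does not change $\mu_\eta[u]$. So we may assume $\eta\ge0$ and $\eta(p)=\xi(p)=0$. Then $\eta'$ has one sign on each side of $p$, and hence $|\xi(u)|\le K\eta(u)$. On the triangle
\[
\Delta=\{(x,t):\ t\ge t_0-h\,,\ |x-x_0|\le(K+1)(t_0-t)\}
\]
we consider $\kappa=(c-z)^+$ and $\varphi=(K+1)(t_0-t)-|x-x_0|$. The product $\kappa\varphi$ is nonnegative and vanishes on $\partial\Delta$, so its extension by zero is a test function. Lemma \ref{tartar} with $w\equiv p$ gives
\begin{align*}
0\le\langle\mu_\eta[u],\kappa\varphi\rangle&=\int_\Delta\kappa\big(\eta(u)\partial_t\varphi+\xi(u)\partial_x\varphi\big)-\int_{\Delta\cap\{z<c\}}\varphi\,B(u,p)\\
&\le-\int_\Delta\kappa\,\eta(u)\,.
\end{align*}
Hence, a.e. on $\Delta\cap\{z<c\}$, the value of $u$ lies in the possibly degenerate interval $\{\eta=0\}$. By (\ref{affine}) there is a $\lambda\in[-K,K]$ such that $f(a)-f(p)=\lambda(a-p)$ on this interval. It follows that $\partial_t\kappa+\lambda\partial_x\kappa=0$ a.e. in $\Delta$. Since $\kappa$ vanishes on the base of $\Delta$, it vanishes at $(x_0,t_0)$. This is (\ref{cone}).

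\medskip

Suppose that $\phi\in C^1$ and that $g-\phi$ has a local minimum at $(x_0,t_0)\in S_T$. Choose $p=\partial_x\phi(x_0,t_0)$ and put $r=\partial_t\phi(x_0,t_0)$. As $h\to0$,
\[
c\ge z(x_0,t_0)-h\big(r+f(p)\big)-o(h)\,.
\]
By (\ref{cone}) we get $r+f(p)\ge0$, so $g$ is a viscosity supersolution. Since $f$ is convex and $g$ is a Lipschitz solution almost everywhere, $g$ is also a viscosity subsolution (Proposition II.5.1 in \cite{BC}). Hence $g=G$ and $u=v$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (b)}]
By (\ref{two}) and (\ref{gap}), the hypothesis forces $\mu_\eta[u]^-(\Omega)=0$ for each of the given sets $\Omega$. These sets cover $S_T$, so $\mu_\eta[u]\ge0$ and Lemma \ref{single} applies.
\end{proof}

\subsection{Proving that convexity is necessary}\label{necessity}
In this section $d$ is arbitrary and $\eta\in C^1$ is strictly convex. Thus the measure $\eta''$ has no atoms and gives positive mass to every open interval. The main step towards Theorem \ref{classification} is the following.
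\begin{lemma}\label{competitor}
Assume that $\nu\cdot f$ is neither convex nor concave for some unit vector $\nu$. Then there exist a compactly supported $u_0\in L^\infty(\R^d)$ and a weak solution $u$ of (\ref{scl}) with $EP_\eta(u,S_T)<EP_\eta(v,S_T)$.
\end{lemma}
We first look for a jump which, according to (\ref{riemann}), is cheaper than its entropic resolution.
\begin{lemma}\label{chord}
Let $F:\R\to\R$ be continuous and neither convex nor concave. Then there exist $H\in\{F,-F\}$ and $\alpha<\beta$ such that
\begin{equation}\label{cheaper}
\int_\alpha^\beta|H-\ell|\,\eta''(da)<\int_\alpha^\beta(H-\breve H)\,\eta''(da)\,,
\end{equation}
where $\ell$ is the chord and $\breve H$ is the convex envelope of $H$ on $[\alpha,\beta]$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{chord}}]
We say that an affine function $\ell_0$ touches $F$ from below (above) at $c$ if $F-\ell_0$ vanishes at $c$ and has a strict local minimum (maximum) there.

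Since $F$ is not concave, some point of its graph lies strictly below the chord over a compact interval $J$. For all $p$ close to the slope of this chord, $F(a)-pa$ attains its minimum over $J$ only at interior points. The minimum is a concave function of $p$, and the minimum point is unique whenever this function is differentiable at $p$. So there are affine functions $\ell_1,\ell_2$ with different slopes which touch $F$ from below. In the same way some $\ell_3$ touches $F$ from above. If each of the three met the graph of $F$ only once, we would have $\ell_1,\ell_2\le F\le\ell_3$ on $\R$, and the three slopes would be equal. Hence one of them meets the graph at a second point.

The statement is invariant under adding an affine function to $F$, and under the reflection $a\mapsto-a$ applied to $F$ and $\eta$. We may therefore assume that for one of $H=\pm F$ there are $\alpha<c<c'$ with
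\[
H(\alpha)=H(c)=0\,,\qquad H>0\quad\mbox{on }(\alpha,c)\cup(c,c')\,.
\]
For $\beta\in(c,c')$ the chord is $\ell(a)=\delta(a-\alpha)$, where $\delta>0$ and $\delta\to0$ as $\beta\downarrow c$. We have $0\le\breve H\le\ell$ on $[\alpha,\beta]$ and $\breve H=0$ on $[\alpha,c]$. Consider
\[
Q_\beta=\delta^{-1}\big(|H-\ell|-(H-\breve H)\big)\,.
\]
Then $|Q_\beta|\le\delta^{-1}|\ell-\breve H|\le c'-\alpha$. As $\beta\downarrow c$, we have $Q_\beta(a)\to-(a-\alpha)$ for $a\in(\alpha,c)$, and $\eta''([c,\beta])\to0$. Hence
\[
\lim_{\beta\downarrow c}\int_\alpha^\beta Q_\beta\,\eta''(da)=-\int_\alpha^c(a-\alpha)\,\eta''(da)<0\,,
\]
and (\ref{cheaper}) holds for $\beta$ close to $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{competitor}}]
We apply Lemma \ref{chord} to $\nu\cdot f$. After an orthogonal change of coordinates, (\ref{cheaper}) holds for the first component $H=f_1$. Let $\gamma>0$ be the difference of its two sides. Let $L>0$ be a Lipschitz constant of $f$ on an interval containing $0$, $\alpha$ and $\beta$. We write $x=(x_1,x')$ and set, for $0<R\le\infty$,
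\[
A=10LT\,,\qquad E=(-A,0)\times\{|x'|<R\}\,,\qquad u_0=\alpha+(\beta-\alpha)\1_E\,.
\]
If $d=1$ there is no variable $x'$. The datum will be made compactly supported at the end.

\medskip

\noindent\textbf{The competitor.} Let $W=(f(\beta)-f(\alpha))/(\beta-\alpha)$, so that $|W|\le L$. The rigid translation $\bar u(x,t)=u_0(x-tW)$ solves the conservation law in all of $\R^{d+1}$. We keep it on one side of a tilted hyperplane and continue it entropically on the other side. Put
\[
\tau=t+\frac{x_1}{4L}\,,\qquad P(a)=a+\frac{f_1(a)}{4L}\,.
\]
On $[\alpha,\beta]$ we have $3/4\le P'\le5/4$. In the coordinates $(x,\tau)$ the equation becomes $\partial_\tau P(u)+\dv_xf(u)=0$. This is a conservation law for $P(u)$, whose flux $f\circ P^{-1}$ has Lipschitz constant at most $2L$. Since $P(u)\wedge P(a)=P(u\wedge a)$, its entropy inequalities are again $m_a[u]\ge0$.

The function $\bar u$ is continuous in $\tau$ with values in $L^1_{loc}$. At $\tau=0$ it equals $\beta$ on the set
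\begin{equation}\label{tilted}
-A'<x_1<0\,,\qquad\Big|x'+\frac{x_1W'}{4L}\Big|<R\,,
\end{equation}
and $\alpha$ elsewhere, where $A'=A/(1+W_1/(4L))\in[4A/5,4A/3]$. We define $u=\bar u$ for $\tau\le0$. For $\tau>0$ we let $P(u)$ be the entropy solution with datum $P(\bar u)|_{\tau=0}$. Then $u$ is continuous in $\tau$ with values in $L^1_{loc}$, so no term concentrated on $\{\tau=0\}$ appears in the equation or in $m_a[u]$. Thus $u$ solves the conservation law in $\R^{d+1}$, and
\begin{equation}\label{negpart}
m_a[u]\ge-|m_a[\bar u]|\,.
\end{equation}
Let $t>0$. For $x_1<-4Lt$ we have $\tau<0$ and $u=\bar u$. For $x_1>4Lt$ we have $x_1>2L\tau>0$, and $u=\alpha$ by finite speed of propagation. Hence $u$ is a weak solution with datum $u_0$. In the remaining wedge $|x_1|\le4Lt$, $0<t<T$, we have $0\le\tau\le2T$.

\medskip

\noindent\textbf{The planar case.} Let $R=\infty$ or $d=1$. In $S_T$ the entropy solution $v$ consists of two disjoint Riemann fans: one from $\alpha$ to $\beta$ issued from $x_1=-A$, and one from $\beta$ to $\alpha$ issued from $x_1=0$. In the wedge we have $x_1-2L\tau\ge-4LT>-A'$, so $u$ is not influenced there by the jump at $-A'$. The second fan, extended by its end states, is an entropy solution in $\{\tau>0\}$ with datum $\beta$ for $x_1<0$ and $\alpha$ for $x_1>0$. By local uniqueness $u$ coincides with it in the wedge.

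Consequently $u$ is obtained from $v$ by replacing the first fan with a single jump. By (\ref{riemann}) this lowers $EP_\eta$ by $\gamma T$ per unit of $x'$-volume.

\medskip

\noindent\textbf{Finite $R$.} Let $d\ge2$, let $C=A+4LT$, and let $R$ be large. By (\ref{tilted}) and finite speed of propagation, $u$ and $v$ coincide in $S_T$ with their planar versions where $|x'|<R-C$. They equal $\alpha$ where $|x'|>R+C$ or $|x_1|>C$. It remains to estimate the production of $u$ over
\[
N=\{|x_1|\le C\,,\ R-C\le|x'|\le R+C\}\,.
\]
Let $\chi(x)=(1-\operatorname{dist}(x,N))^+$. Its support has volume $O(R^{d-2})$. By (\ref{negpart}), $m_a[u]$ is a Radon measure, and its definition gives $\int_{S_T}\chi\,dm_a[u]=O(R^{d-2})$. The measure $|m_a[\bar u]|$ is bounded by a constant times the area measure on the jump set of $\bar u$, so that $\int_{S_T}\chi\,d|m_a[\bar u]|=O(R^{d-2})$. By (\ref{negpart}) we conclude that $|m_a[u]|(N\times(0,T))=O(R^{d-2})$, uniformly in $a\in[\alpha,\beta]$. For other values of $a$ we have $m_a[u]=0$. Therefore
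\[
EP_\eta(u,S_T)-EP_\eta(v,S_T)\le-\gamma T\,\big|\{|x'|<R-C\}\big|+O(R^{d-2})\,,
\]
which is negative for large $R$.

\medskip

\noindent\textbf{Compact support.} Let $v_1$ be the entropy solution with datum $\alpha\1_{\{|x|<r\}}$. For large $r$ it equals $\alpha$ on a neighbourhood of the bounded part of $S_T$ where $u$ or $v$ differs from $\alpha$. Then $u+v_1-\alpha$ and $v+v_1-\alpha$ are a weak solution and the entropy solution with the same compactly supported datum. Both productions have increased by the same finite amount $EP_\eta(v_1,S_T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{classification}}]
Clearly (ii) implies (i). By (\ref{two}) it is enough to show that (i) for $EP_\eta$ implies (iii), and that (iii) implies (ii) for $|\mu_\eta|$.

Assume (i), and consider the closed convex cone $\mathcal C=\{\nu:\ \nu\cdot f\mbox{ is convex}\}$. By Lemma \ref{competitor}, $\mathcal C\cup(-\mathcal C)=\R^d$. The set $Y=\mathcal C\cap(-\mathcal C)$ is the subspace of those $\nu$ for which $\nu\cdot f$ is affine. If $Y=\R^d$, then $f$ is affine. Otherwise $\R^d\setminus Y$ is the disjoint union of the nonempty relatively closed sets $\mathcal C\setminus Y$ and $(-\mathcal C)\setminus Y$. It is thus disconnected, and $Y$ is a hyperplane. One of its unit normals $e$ lies in $\mathcal C$, and (iii) holds with $\phi=e\cdot f$.

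Assume (iii). After the change $x\mapsto x-tb$ and an orthogonal transformation, we may suppose that $f=(\phi,0,\dots,0)$ with $\phi$ convex. For $d=1$ we apply Theorem \ref{main}. For $d\ge2$ let $u$ be a weak solution, and put $u^{x'}(x_1,t)=u(x_1,x',t)$. Testing with products, we see that for a.e. $x'$ the slices $u^{x'}$ and $v^{x'}$ are weak solutions in one dimension with datum $u_0(\cdot,x')$, and that $\mu_\eta[v^{x'}]\ge0$. By Lemma \ref{single}, $v^{x'}$ is the entropy solution. Moreover, for every weak solution,
\begin{equation}\label{slicing}
\mu_\eta[u]^\pm(S_T)=\int_{\R^{d-1}}\mu_\eta[u^{x'}]^\pm\big(\R\times(0,T)\big)\,dx'\,.
\end{equation}
Indeed, the inequality $\le$ is Fubini's theorem. For the converse let $\varphi_1=0,\varphi_2,\dots$ be dense, in the $W^{1,1}$ norm, among the test functions on $\R\times(0,T)$ with values in $[0,1]$. Split $\{|x'|<n\}$ into measurable sets $A_1,\dots,A_n$ such that on $A_j$ the maximum of $\pm\langle\mu_\eta[u^{x'}],\varphi_i\rangle$ over $i\le n$ is attained at $i=j$. Test $\mu_\eta[u]$ with $\sum_j\1_{A_j}(x')\varphi_j(x_1,t)$, mollified in $x'$. Removing the mollification and letting $n\to\infty$ gives (\ref{slicing}) by monotone convergence.

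By (\ref{slicing}) and (\ref{mainineq}) we have $\mu_\eta[v](S_T)\le\mu_\eta[u]^+(S_T)$, and the left-hand side is finite. So $v$ is a minimizer. If $u$ is a minimizer too, then $\mu_\eta[u]^-(S_T)=0$. By (\ref{slicing}) and Lemma \ref{single}, $u^{x'}=v^{x'}$ for a.e. $x'$.
\end{proof}

\subsection{A non-entropic solution which is minimal at all times}\label{nonentropic}
In this last section $d=1$ and $f(u)=(u^2-1)(u^2-4)$. This flux is positive for $|a|<1$ and negative for $1<|a|<2$, and
\[
f(\pm2)=0\,,\qquad\int_{-2}^2|f(a)|\,da=8\,.
\]
Let $L=\max_{[-4,4]}|f'|$. Theorem \ref{example} follows from a lower bound which holds for competitors of any size.
\begin{lemma}\label{calibration}
Assume that $u_0(x)=2\sign x$ for $|x|<1$ and that $0<\bar t\le1/(8L)$. Then every weak solution $\tilde u$ in $S_{\bar t}$ satisfies $EP(\tilde u,S_{\bar t})\ge8\bar t$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{calibration}}]
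We may assume that $EP(\tilde u,S_{\bar t})$ is finite. By Panov's trace theorem, $\tilde u$ then attains its datum in $L^1_{loc}$.

Let $\zeta$ and $\omega$ be the $C^{1,1}$ functions which vanish on $(-\infty,-2]$ and satisfy
\[
\zeta''=\1_{\{|a|<1\}}-\1_{\{1<|a|<2\}}\,,\qquad\omega''=\1_{\{1<|a|<2\}}-\1_{\{2<a<4\}}\,.
\]
Explicitly, $\zeta=a^2/2-1$ for $|a|\le1$, $\zeta=-(2-|a|)^2/2$ for $1\le|a|\le2$, and $\zeta=0$ for $|a|\ge2$. So $\zeta$ is even and nonpositive, and
\begin{equation}\label{eight}
\int_{-2}^2\zeta'f'\,da=-\int_{-2}^2\zeta''f\,da=-8\,.
\end{equation}
Put $\xi_h(a)=\int_{-2}^ah'f'$. For $h=\omega$ and for $h=\zeta+\omega$, the derivative $h'$ is nonnegative and supported in $[-2,4]$. Hence for these two functions
\begin{equation}\label{speed}
|\xi_h(a)|\le L\,h(a)\quad\mbox{for all }a\in\R\,.
\end{equation}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1/8]$ and $\chi=0$ on $[1/4,\infty)$. For $0\le t\le\bar t$ set
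\[
\chi_1=\chi(|x|-Lt)\,,\qquad\chi_2=\chi\big(|x|+Lt-\tfrac12\big)\,.
\]
Both functions equal $1$ for $|x|\le1/8$ and vanish for $|x|\ge3/4$. They satisfy
\begin{equation}\label{cutoffs}
0\le\chi_1\le\chi_2\le1\,,\qquad\partial_t\chi_1=L|\partial_x\chi_1|\,,\qquad\partial_t\chi_2=-L|\partial_x\chi_2|\,.
\end{equation}
We define
\[
\Phi(x,t,a)=\chi_1\,\zeta(a)-(\chi_2-\chi_1)\,\omega(-a\sign x)\,.
\]
This function is smooth in $(x,t)$ and nonpositive, and $\Phi(x,t,u_0(x))=0$ for $x\ne0$. Its derivative $\partial_a^2\Phi$ takes only the values $\chi_1$, $-\chi_2$, $\chi_2-\chi_1$ and $0$, so $|\partial_a^2\Phi|\le1$.

Let $\rho(t)$ be Lipschitz, with values in $[0,1]$ and compact support in $(0,\bar t)$. Formula (\ref{superposition}) extends by linearity to differences of convex functions. It gives
\begin{equation}\label{tested}
\begin{split}
EP(\tilde u,S_{\bar t})&\ge\int_\R\big\langle m_a[\tilde u],\rho\,\partial_a^2\Phi(\cdot,\cdot,a)\big\rangle\,da\\
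&=\int_{S_{\bar t}}\rho'\,\Phi(x,t,\tilde u)\,dx\,dt+\int_{S_{\bar t}}\rho\,\mathcal R\,dx\,dt\,,
\end{split}
\end{equation}
where $\mathcal R$ collects the terms containing derivatives of $\chi_1$ and $\chi_2$. For $x<0$ we have $\mathcal R=\mathcal R_0(\tilde u)$, where
\[
\mathcal R_0(a)=\big[(\zeta+\omega)(a)\,\partial_t\chi_1+\xi_{\zeta+\omega}(a)\,|\partial_x\chi_1|\big]-\big[\omega(a)\,\partial_t\chi_2+\xi_\omega(a)\,|\partial_x\chi_2|\big]\,.
\]
By (\ref{speed}) and (\ref{cutoffs}), $\mathcal R_0(a)\ge0$ for all $(x,t,a)$. Since $f$ is even, $-\xi_\omega(-a)$ is an entropy flux for $\omega(-a)$. Since $\zeta$ is even too, (\ref{eight}) gives $\xi_\zeta(a)=-\xi_\zeta(-a)-8$. Hence for $x>0$
\[
\mathcal R=\mathcal R_0(-\tilde u)-8\,\partial_x\chi_1\,.
\]
It follows that $\int_\R\mathcal R\,dx\ge-8\int_0^\infty\partial_x\chi_1\,dx=8$ for a.e. $t$.

Finally let $\rho$ increase linearly from $0$ to $1$ on $[\varepsilon,2\varepsilon]$, equal $1$ up to $\bar t-2\varepsilon$, and decrease linearly to $0$ on $[\bar t-2\varepsilon,\bar t-\varepsilon]$. On the last interval $\rho'\Phi\ge0$. The integral of $\rho'\Phi(x,t,\tilde u)$ over the first interval tends to zero with $\varepsilon$, because $\tilde u$ attains its datum strongly and $\Phi(x,t,u_0(x))=0$. In the limit (\ref{tested}) gives $EP(\tilde u,S_{\bar t})\ge8\bar t$.
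\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{example}}]
Let $u_0$ have compact support, be smooth away from $0$, and equal $2\sign x$ for $|x|<1$. Let $u_0^\pm$ be the smooth function which equals $u_0$ for $\pm x>0$ and equals $\pm2$ on the other half-line. For a sufficiently small $T\le1/(8L)$, the classical solutions $u^\pm$ with these data exist on $[0,T]$ and equal $\pm2$ near $x=0$. We put $u=u^\pm$ for $\pm x>0$. Since $f(-2)=f(2)=0$, this is a weak solution, and
\[
m_a[u]=\1_{\{|a|<2\}}\,f(a)\;\delta_0(dx)\,dt\,.
\]
This measure is negative for $1<|a|<2$, so $u$ is not entropic. On the other hand $EP(u,S_{\bar t})=8\bar t$ for every $\bar t\le T$. By Lemma \ref{calibration}, $u$ satisfies (\ref{alltimes}) for every weak solution $\tilde u$.
\end{proof}

\end{document}
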